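\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sL}{\mathsf L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Deformation of coset VOAs]{Trigonometric deformation of coset VOAs\\ for all simple Lie algebras}
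\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra we construct explicit currents in the tensor square of the quantum affine algebra which commute with the diagonal action. For generic levels we prove that they generate the whole commutant on the product of vacuum modules. The result is a flat deformation of the coset vertex operator algebra, symmetric in the three levels.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the $q$-analog of the diagonal coset algebra of an arbitrary simple Lie algebra.

\medskip

Let $\g$ be a finite-dimensional simple Lie algebra with dual Coxeter number $h^\vee$, and take generic levels subject to
\begin{align}\label{sum}
k_1+k_2+k_3=-2h^\vee .
\end{align}
The coset vertex operator algebra (VOA) $C(\g;k_1,k_2,k_3)$ is the commutant of the diagonal $\gh$ in the product of the vacuum modules of levels $k_1$ and $k_2$, see \cite{GKO}. For $\g=\slt$ it is the algebra $\mathcal WD(2,1;\alpha)$ of \cite{FS}. For simply laced $\g$, replacing the second factor by the integrable module of level one gives the principal W algebra \cite{ACL}.

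\medskip

Trigonometric deformations of principal W algebras are well known \cite{SKAO}, \cite{FR}, and the deformed Virasoro algebra was obtained by a coset construction in \cite{JS}. The program of deforming the coset with two arbitrary levels was started by Feigin, Jimbo and Mukhin \cite{FJM1}. For $\slt$ they deformed the screenings and the non-local integrals of motion, and they asked for the deformed algebra itself. In \cite{FJM2} they found finite sums of vertex operators commuting with the three fermionic screenings. Both constructions of the coset use a bosonization special to $\slt$. As far as we know, no deformation with two arbitrary levels has been constructed for any other $\g$. Even for $\slt$, the known currents have not been shown to generate a module of the right size.

\medskip

We construct the deformation for all $\g$, starting from the commutant definition. The idea is geometric. Attach the levels to three punctures of a sphere. The universal R matrix allows one to take a line carrying a finite-dimensional module $V_z$ around the $i$-th puncture. The line comes back with $z$ multiplied by $p_i=q^{2(k_i+h^\vee)}$. A simple loop therefore closes only at the critical level, where it gives the central elements of \cite{RS}, \cite{DE}. A Pochhammer contour closes at all levels, and our currents are the traces along it.

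The results are the following.
\begin{itemize}
\item Each simple finite-dimensional module $V$ gives an explicit current $T_V(z)$. It acts on the product of any two positive energy modules of levels $k_1,k_2$ and commutes with the diagonal $U_q\gh$. These currents satisfy quadratic exchange relations (Theorems \ref{thm:comm} and \ref{thm:rel}).
\item On the product of vacuum modules, the currents of the fundamental modules generate the whole commutant. Their vacuum module is irreducible and has the character of the coset VOA (Theorem \ref{thm:main}).
\item Every vacuum correlation function is the trace of a product of three R matrices, one for each level. Consequently the deformed algebra is invariant under permutations of $k_1,k_2,k_3$ (Theorems \ref{thm:corr} and \ref{thm:triality}).
\item As $q\to1$, the vacuum module becomes the coset VOA, and the first non-constant term of each generating current is the coset Virasoro field (Theorem \ref{thm:limit}).
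\end{itemize}

Several ingredients are borrowed. The normal ordering of L operators is that of \cite{RS}, \cite{EK}. Invariants given by traces along loops appear in \cite{AGS} for finite type quantum groups, and their classical brackets go back to \cite{G}. Pochhammer contours are used for affine Gaudin Hamiltonians in \cite{LVY}. Our proof of completeness adapts the method of \cite{CL}, in which a coset degenerates to an orbifold of free fields.

\medskip

Three things are not done here. We do not construct local integrals of motion. We do not identify our currents with the free field currents of \cite{FJM2} or \cite{FR}. Finally, we do not produce currents converging to the individual fields of spin higher than two.

\medskip

Section \ref{sec:U} fixes the notation. The currents are defined in Section \ref{sec:T}, and completeness is proved in Section \ref{sec:compl}. Section \ref{sec:tri} treats triality and Section \ref{sec:lim} the conformal limit. Computations in the free field limit and a statement from invariant theory are placed in the Appendices.

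\section{Quantum Affine Algebra}\label{sec:U}

This section collects standard facts, see \cite{D}, \cite{FRe}.

The invariant form on $\g$ is normalized so that long roots have square $2$. Let $\{I_a\}$ be an orthonormal basis, $\Omega=\sum_aI_a\ot I_a$, and let $G$ be the adjoint group. We work over the field $\K=\C(q^{1/D},q^{k_1},q^{k_2})$ of rational functions in three variables, where $D$ is a sufficiently divisible integer. This is the meaning of ``generic''. We define $q^{k_3}$ by \eqref{sum} and set
\[
c_i=q^{2k_i},\qquad p_i=q^{2(k_i+h^\vee)} .
\]

Let $U$ be the untwisted quantum affine algebra without the degree operator, with coproduct $\Delta e_i=e_i\ot1+K_i\ot e_i$, $\Delta f_i=f_i\ot K_i^{-1}+1\ot f_i$. All modules are of type $1$ and have integral $\g$-weights. For a finite-dimensional module $W$, the shift $W_z$ is obtained by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. Shifts commute with duals and tensor products, and do not change the action of $U_q\g$. The two duals come with evaluations $W^*\ot W\to\K$ and $W\ot{}^*W\to\K$. The pivotal element of $U_q\g$ gives isomorphisms
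\begin{align}\label{dual}
W^{**}\simeq W_{q^{-2h^\vee}},\qquad {}^*W\simeq W^*_{q^{2h^\vee}} .
\end{align}

A positive energy module is a $\mathbb Z_{\ge0}$-graded module in which $f_0$ has degree $1$, $e_0$ has degree $-1$, and $U_q\g$ has degree $0$. Write the universal R matrix as $q^{-c\ot d-d\ot c}\cR^0$. For a positive energy module $M$ of level $k$, the operator $\cR^0$ followed by the flip gives invertible $U$-linear maps
\begin{align*}
&L^-: M\ot W_z\to W_{q^kz}\ot M,\qquad L^+: W_z\ot M\to M\ot W_{q^kz},\\
&\beta: W'_w\ot W_z\to W_z\ot W'_w .
\end{align*}
Here $L^\pm$ is a power series in $z^{\pm1}$, whose coefficient of $z^m$ has degree $m$ on $M$, and $\beta$ is a power series in $w/z$. These maps are natural and satisfy the hexagon identities. We call $\beta^{\pm1}$ crossings.

Let $V,V'$ be simple finite-dimensional modules defined over $\C(q^{1/D})$. On $V_x\ot V'$ we have
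\begin{align}\label{norm}
\beta=\varphi_{VV'}(x)\check R_{VV'}(x),\qquad \check R_{V'V}(1/x)\check R_{VV'}(x)=1,
\end{align}
where $\varphi_{VV'}$ is an invertible scalar series, and $\check R_{VV'}$ is rational and acts as the flip on the product of highest weight vectors. If $V$ is fundamental, the poles of $\check R_{VV}$ are powers of $q$, see \cite{FM}.

For $q=e^{-\hbar/2}$, each fundamental module has, after a shift, a $\C[[\hbar]]$-form whose reduction is an evaluation module of $\g[t^{\pm1}]$ at $t=1$. It is obtained by pulling back a Yangian module along the homomorphism of \cite{GTL}. Fundamental modules will always be taken with such a shift and such a form. This class is closed under duals. On the product of two forms,
\begin{align}\label{r}
\cR^0(x)=1+\hbar\, r(x)+O(\hbar^2),\qquad r(x)=r_0+\Omega\sum_{m>0}x^m,\qquad r_0+r_0^{21}=\Omega .
\end{align}

The vacuum module $\V_k$ is the quotient of the Verma module of highest weight $k\Lambda_0$ by the submodule generated by $f_i|0\rangle$, $i\ne0$. Specializing the Serre relations at $q=1$, we get
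\begin{align}\label{dim}
\dim(\V_k)_n\le\dim S(t^{-1}\g[t^{-1}])_n .
\end{align}
Put $\V=\V_{k_1}\ot\V_{k_2}$. Let $\cC=\cC(k_1,k_2,k_3)\subset\V$ be the subspace of vectors of $\g$-weight zero annihilated by all $e_i$, $i\geq 0$. Its classical counterpart $C(\g;k_1,k_2,k_3)$ has the character of $S(t^{-1}\g[t^{-1}])^G$, see \cite{CL}. Vacuum expectation values are denoted by $\langle\,\cdot\,\rangle$.

\section{Deformed Currents}\label{sec:T}

Let $M_1,M_2$ be positive energy modules of levels $k_1,k_2$. For finite-dimensional modules $X,Y$ define
\begin{align*}
A_X&:\ M_1\longrightarrow M_1\ot X\ot X^*\xrightarrow{\ L^+L^-\ }M_1\ot X_{c_1}\ot X^*,\\
B_Y&:\ M_2\longrightarrow Y\ot Y^*\ot M_2\xrightarrow{\ (L^+)^{-1}(L^-)^{-1}\ }Y\ot Y^*_{1/c_2}\ot M_2 ,
\end{align*}
where the first arrows are coevaluations. We regard $A_X$ and $B_Y$ as matrices in $X$ and $Y$ with operator entries. The lowering operators act first. Hence, if $X$ and $Y$ are tensor products of shifted modules, all matrix elements are Laurent polynomials in the shifts.

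To obtain an operator on $M_1\ot M_2$, we have to contract the four finite-dimensional factors. Suppose a module $W$ is equipped with $U$-linear maps
\[
\check R_W(a/b):W_a\ot W_b\to W_b\ot W_a\qquad\text{for } a/b=p_1^{-1},\,p_2^{-1},\,p_3^{-1}.
\]
Bending the legs of $\check R_W(a/b)$ by evaluations and coevaluations, we obtain maps
\begin{align}\label{mates}
W_b\ot{}^*W_a\to{}^*W_a\ot W_b,\quad W_a^*\ot W_b^*\to W_b^*\ot W_a^*,\quad W_b^*\ot W_a\to W_a\ot W_b^* .
\end{align}
Set
\[
\sa={}^*W_{c_1},\quad \sbb=W_{c_1/c_2},\quad \scc=W^*_{1/c_2},\qquad X=W\ot\scc,\quad Y=W\ot\sa .
\]
By \eqref{dual}, the three maps \eqref{mates} apply to $\sbb\ot\scc$, $\sa\ot\scc$ and $\sa\ot\sbb$ respectively, with
\[
(a,b)=(p_2^{-1},\,p_1/p_2),\qquad (p_1,\,c_2^{-1}),\qquad (p_1/p_2,\,p_1).
\]
By \eqref{sum} the ratios $a/b$ are $p_1^{-1}$, $p_3^{-1}$, $p_2^{-1}$. Applying the maps in this order, we get
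\[
\Pi:\ Y\ot Y^*_{1/c_2}=W\ot\sa\ot\sbb\ot\scc\ \longrightarrow\ W\ot\scc\ot\sbb\ot\sa=X\ot{}^*X_{c_1}.
\]
Let $\xi_W$ be the composition
\[
X_{c_1}\ot X^*\ot Y\ot Y^*_{1/c_2}\xrightarrow{\ 1\ot1\ot\Pi\ }X_{c_1}\ot X^*\ot X\ot{}^*X_{c_1}\longrightarrow\K,
\]
where the last arrow consists of two nested evaluations. Define
\[
T_W=(1\ot\xi_W\ot1)(A_X\ot B_Y).
\]
For a simple module $V$ as in \eqref{norm}, take $W=V_z$ and $\check R_W=\check R_{VV}$. We denote the resulting current by $T_V(z)$.

\begin{thm}\label{thm:comm}
The Fourier modes of $T_V(z)$ are well-defined homogeneous operators on $M_1\ot M_2$. They commute with the diagonal action of $U$, and they are natural in $M_1$ and $M_2$.
\end{thm}
\begin{proof}
Both $A_X$ and $B_Y$ send a vector to a Laurent series in $z$ with finitely many negative powers, and the coefficient of $z^m$ has degree $m$. The functional $\xi_W$ does not depend on $z$. All three maps are $U$-linear, and $A_X$, $B_Y$ are natural.
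\end{proof}

Products of currents have the same form. Let $W$ be the tensor product of $V^{(1)}_{z_1},\dots,V^{(n)}_{z_n}$, taken in any order. Define $\check R_W(u)$ as the following product of $n^2$ elementary maps. Two copies of the $i$-th factor are exchanged by $\check R_{V^{(i)}V^{(i)}}(u)$. The $i$-th and the $j$-th factor, $i<j$, are exchanged by that one of the two crossings which is a power series in $z_j/z_i$.

\begin{prop}\label{prop:prod}
We have $T_{V^{(1)}}(z_1)\cdots T_{V^{(n)}}(z_n)=T_W$.
\end{prop}
\begin{proof}
We say that a factor belongs to the $i$-th layer if its shift is proportional to $z_i$. Call a map \emph{layered} if it is composed of crossings between different layers, chosen as above, and of $U$-linear maps between products of factors in one layer. By naturality and the hexagon identities, the different layers can be pulled apart. So a layered map is determined by its source, its target and the maps it induces in each layer.

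Let $X$ be in the first layer, let $X'$ be a product of factors from the other layers, and put $Z'=X'_{c_1}\ot X'^*$. By the hexagon identities, $A_{X\ot X'}$ is obtained from $A_X$ by inserting $A_{X'}$ between $L^-$ and $L^+$. Since $A_{X'}$ is $U$-linear, it can be applied before $L^-$ instead, at the cost of a crossing of $Z'$ with $X$. Sliding this crossing along the coevaluation gives
\[
(A_X\ot1)A_{X'}=(1\ot1\ot\beta_{Z',X^*})\,A_{X\ot X'} .
\]
The crossing on the right is layered. The mirror image of this argument applies to $B$.

By induction, the product of currents is $A_{X_1\ot\cdots\ot X_n}\ot B_{Y_1\ot\cdots\ot Y_n}$ followed by a layered functional. Here $X_i,Y_i$ are the modules entering the $i$-th current, and the functional induces the corresponding $\xi$ in the $i$-th layer. Now $A$ and $B$ are compatible with isomorphisms. Hence we may use layered crossings to reorder these two products into $W\ot\scc$ and $W\ot\sa$. The resulting functional and $\xi_W$ are both layered and agree in each layer, so they are equal.
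\end{proof}

\begin{thm}\label{thm:rel}
Set $f_{VV'}(x)=\prod_{i=1}^3\varphi_{V'V}(p_ix)/\varphi_{V'V}(p_i^{-1}x)$. Corresponding matrix elements of
\[
f_{VV'}(w/z)\,T_V(z)T_{V'}(w)\qquad\text{and}\qquad f_{V'V}(z/w)\,T_{V'}(w)T_V(z)
\]
are expansions of the same rational function. Its poles with $zw\neq0$ lie where $p_i^{\pm1}z/w$ is a pole of $\check R_{VV'}$, and their orders are bounded independently of the matrix element.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:prod} to both products, with the same $W=V_z\ot V'_w$. For the first product, $\check R_W(u)$ contains two crossings. By \eqref{norm} they contribute the scalar $\varphi_{V'V}(uw/z)/\varphi_{V'V}(u^{-1}w/z)$. For $u=p_1^{-1},p_2^{-1},p_3^{-1}$, the product of these scalars is $f_{VV'}(w/z)^{-1}$. The second product is treated in the same way. By the second equation in \eqref{norm}, the remaining rational factors are the same in the two cases.
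\end{proof}

Thus the difference of the two series is a finite sum of delta functions and their derivatives. Its coefficients are again currents commuting with $U$.

\section{Completeness}\label{sec:compl}

Let $\A$ be the algebra of operators on $\V$ generated by the modes of $T_V(z)$, where $V$ runs over the fundamental modules. We call it the deformed coset algebra. The name is justified by our main theorem.

\begin{thm}\label{thm:main}
\textup{(i)} Every homogeneous $U$-linear operator on $\V$ agrees with an element of $\A$ on any given finite-dimensional subspace.

\textup{(ii)} The space $\cC$ is an irreducible graded $\A$-module. Its character equals that of $C(\g;k_1,k_2,k_3)$.
\end{thm}

It suffices to prove both statements after an extension of scalars. We use the limit $q\to1$ with $q^{k_1},q^{k_2}$ fixed. Let $\Bbbk$ be the algebraic closure of $\C(q^{k_1},q^{k_2})$, and put
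\[
\cO=\Bbbk[[\ep]],\qquad \hbar=\ep^2,\qquad q=e^{-\hbar/2}.
\]
In the rest of this section and in Appendix \ref{app:A} the ground field is $\Bbbk((\ep))$. The modules $X,Y$ are products of fundamental modules, shifted by variables and by units of $\cO$. A bar denotes reduction modulo $\ep$. After reduction, $p_i=c_i$ and $c_1c_2c_3=1$.

\begin{prop}\label{prop:lattice}
There is a graded $\cO$-lattice $\Lambda\subset\V$ with the following properties.

\textup{(i)} It is stable under $U_\hbar\g$, under the diagram automorphisms of $\g$, and under the entries of all $A_X$ and $B_Y$.

\textup{(ii)} The reduction $\bar\Lambda$ is the Fock space of two commuting $\g$-valued free fields $a_i(t)=\sum_{m\neq0}a_{i,m}t^{-m}$ with
\[
[a_{1,m},a_{1,-m}]=(1-c_1^m)\,\Omega,\qquad [a_{2,m},a_{2,-m}]=(c_2^{-m}-1)\,\Omega\qquad(m>0).
\]
We have $A_X=1+\ep a_1+O(\ep^2)$ and $B_Y=1+\ep a_2+O(\ep^2)$, where $a_i(t)$ acts in $\bar X$, $\bar Y$ as an element of the loop algebra.

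\textup{(iii)} For $m>0$, the operators $d_m=a_{1,m}+a_{2,m}$ and $d_{-m}=a_{1,-m}+(c_1c_2)^ma_{2,-m}$ are reductions of operators coming from the diagonal action of $U$.
\end{prop}

The proof is given in Appendix \ref{app:A}. Introduce the field
\[
F(z)=a_1(z)-a_1(z/c_2)+a_2(z)-a_2(c_1z)=\sum_{m\ne0}F_mz^{-m}.
\]
A direct computation gives $[d_m,F_n]=0$, and for $m>0$
\begin{align*}
&[d_m,d_{-m}]=(1-c_3^{-m})\,\Omega,\qquad [F_m,F_{-m}]=\gamma_m\Omega,\\
&\gamma_m=\prod_{i=1}^3(1-c_i^m)=\sum_{i=1}^3(c_i^{-m}-c_i^m).
\end{align*}
Therefore $\bar\Lambda=\cH_d\ot\cH_F$ is a product of two Fock spaces. Note that the numbers $\gamma_m$, $m>0$, are linearly independent over $\mathbb Q$.

If an element of $\A$ preserves $\Lambda$, its reduction has the form $1\ot x$, where $x$ is a $G$-invariant operator on $\cH_F$. Let $\A_0$ be the span of the homogeneous operators on $\cH_F$ which agree with some such $x$ on each finite-dimensional subspace. It is an algebra, and we shall show that it contains all homogeneous invariant operators.

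A homogeneous operator on a Fock space is uniquely a possibly infinite sum of normally ordered monomials in the oscillators. Its \emph{order} is the maximal length of these monomials. For $\tau\in\g^{\ot n}$ we write
\[
\tau(m_1,\dots,m_n)=\sum\tau_{a_1\dots a_n}:F^{a_1}_{m_1}\cdots F^{a_n}_{m_n}:\,,
\]
and we call this monomial \emph{regular} if the $|m_j|$ are distinct. A non-zero invariant operator with zero vacuum expectation value has order at least $2$.

Let $\Phi$ be a homogeneous, possibly infinite, $\cO$-linear combination of Fourier coefficients of the entries of $A_X\ot B_Y$. Reduce the coefficients of this combination modulo $\ep$, and replace $A_X$, $B_Y$ by the matrices of two $G$-valued loops $g_1(t),g_2(t)$ near the identity. This gives a formal function $\Psi(g_1,g_2)$, which we call the symbol of $\Phi$.

\begin{lem}\label{lem:symbol}
Suppose that $\Psi(e^{a_1},e^{a_2})=\Psi(1,1)+\Psi_n(a_1,a_2)+\cdots$, where $\Psi_n$ has degree $n\ge1$, the dots have higher degree, and $\Psi_n$ is not identically zero on loops without constant term. Then $\Phi-\langle\Phi\rangle=\ep^m\Phi'$, where $m\le n$, $\Phi'$ preserves $\Lambda$, and $\bar\Phi'\neq0$. If $m=n$, then $\bar\Phi'$ equals $:\Psi_n:$ up to terms of order less than $n$. If $m<n$, then $\bar\Phi'$ has order less than $m$.
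\end{lem}

This is also proved in Appendix \ref{app:A}. In particular, if $\Phi\in\A$ and $n\le3$, then $m=n$.

By \eqref{r} and the location of the poles, $\check R_{VV}(p_i^{-1})$ preserves the $\cO$-forms and reduces to the flip. Following the line through the four insertions, we find that the symbol of $T_V(z)$ is $\tr_VP(z)$, where
\begin{align}\label{P}
P(z)=g_1(z/c_2)^{-1}g_2(c_1z)^{-1}g_1(z)g_2(z)=1+F(z)+\cdots .
\end{align}
We use this to produce three kinds of elements of $\A_0$.

\begin{lem}\label{lem:three}
The algebra $\A_0$ contains the following operators.

\textup{(a)} All modes of $:(F(z),F(z)):$.

\textup{(b)} An operator of order $3$ containing a regular monomial $\tau(m_1,m_2,m_3)$, such that the antisymmetric part of $\tau$ is a non-zero multiple of the tensor $([\,\cdot\,,\cdot\,],\cdot\,)$.

\textup{(c)} For each non-trivial diagram automorphism $\sigma$ of $\g$, an operator of some order $n$ containing a regular monomial $\tau(m_1,\dots,m_n)$ with $\sigma\tau\neq\tau$.
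\end{lem}
\begin{proof}
The lowest non-constant term of $\tr_VP(z)$ is $\frac12\tr_VF(z)^2$, so (a) follows from Lemma \ref{lem:symbol}. Part (b) is proved in Appendix \ref{app:A}.

For (c), put $n=3,\ell,5$ in types $A_\ell,D_\ell,E_6$ respectively. This is the least degree of a $G$-invariant polynomial on $\g$ which is not fixed by $\sigma$. Moreover, every $G$-invariant tensor in $\g^{\ot j}$ with $j<n$ is fixed by $\sigma$. In type $A$ this is clear. In type $D$, an invariant of $SO(2\ell)$ which is not an invariant of $O(2\ell)$ needs at least $2\ell$ vector indices, and for $D_4$ all diagram automorphisms are products of conjugates of the standard one. In type $E_6$, the module $\g\ot\g$ is a sum of five simple modules of different dimensions, one of which is $\g$.

Lift $\sigma$ to the automorphism of $U$ which acts on $\g[t^{\pm1}]$ pointwise at $q=1$. It permutes the currents $T_V(z)$ of the fundamental modules. The $\g$-characters of these modules generate the representation ring of $\g$. So there is a fundamental $V$ for which the expansion of $\tr_V-\tr_{V^\sigma}$ at the identity starts with a non-zero invariant polynomial $\tau$ of degree $n$.

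Apply Lemma \ref{lem:symbol} to a mode $\Phi$ of $T_V(z)-T_{V^\sigma}(z)$, chosen so that the same mode of $\tau(F(z))$ contains a regular monomial. The sum of the conjugates of $\Phi$ by the powers of $\sigma$ is zero, so $\bar\Phi'$ is not fixed by $\sigma$. Its order is therefore at least $n$. Hence $m=n$, and the top part of $\bar\Phi'$ is the chosen mode of $:\tau(F(z)):$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider an element of $O(\g)$ fixing the tensors in Lemma \ref{lem:three}. By (b) it is an automorphism of $\g$, and by (c) it is inner. Proposition \ref{prop:inv} of Appendix \ref{app:B} now shows that $\A_0$ contains all homogeneous $G$-invariant operators on $\cH_F$.

Fix a degree and an integer $N$. Let $E$ be the finitely generated $\cO$-module of maps $\Lambda_{\le N}\to\Lambda$ which are restrictions of $U$-linear operators of this degree. By Proposition \ref{prop:lattice}, the reduction of an element of $E$ commutes with $\g$ and with the $d_m$, wherever the compositions are defined. It is therefore the restriction of $1\ot x$ for some invariant $x$, and $x\in\A_0$. Thus every element of $E$ is congruent modulo $\ep E$ to the restriction of an element of $\A$. Nakayama's lemma gives (i).

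The reduction of $\cC\cap\Lambda$ is annihilated by $\g$ and by $d_m$, $m>0$, so it lies in $\cH_F^G$. Let $\cC'\subset\cC$ be a non-zero graded submodule. The reduction of $\cC'\cap\Lambda$ is a non-zero graded $\A_0$-submodule of $\cH_F^G$, so it equals $\cH_F^G$. It has the same character as $\cC'$. This holds also for $\cC'=\cC$, and (ii) follows.
\end{proof}

\section{Triality}\label{sec:tri}

The level $k_3$ plays no visible role in the definition of $\cC$. Nevertheless the correlation functions are symmetric. Let $W$ and $\check R_W$ be as in Proposition \ref{prop:prod}. We regard $\check R_W(u)$ as a $U_q\g$-linear operator on $W\ot W$, and write $\Tr_q$ for the quantum trace.

\begin{thm}\label{thm:corr}
We have
\begin{align}\label{corr}
\langle T_{V^{(1)}}(z_1)\cdots T_{V^{(n)}}(z_n)\rangle=\Tr_q\bigl(\check R_W(p_3^{-1})\check R_W(p_2^{-1})\check R_W(p_1^{-1})\bigr).
\end{align}
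\end{thm}
\begin{proof}
Since $L^-$ acts trivially on $|0\rangle$ and $L^+$ acts trivially on $\langle0|$, the matrices $\langle A_X\rangle$ and $\langle B_Y\rangle$ are identities. Hence $\langle T_W\rangle$ is obtained by closing $\Pi$ with two nested cups at the bottom and two nested caps at the top. This is a diagram in the spherical category of $U_q\g$-modules, so its value is invariant under isotopies of the sphere.

The map $\Pi$ exchanges the positions $(3,4)$, then $(2,3)$, then $(3,4)$. The diagram is thus a closed curve with three double points. Its faces are two triangles and three bigons. The bigons are the faces adjacent to the inner cup and to the inner cap from inside, and the face containing $\infty$. This is the standard projection of the trefoil, that is, the closure of three crossings on two parallel strands.

After an isotopy to this position, the bendings in \eqref{mates} are undone and each double point carries a map $\check R_W(p_i^{-1})$. Starting from the first strand and following its orientation, we meet the double points in the order $i=2,3,1,2,3,1$. This gives \eqref{corr}.
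\end{proof}

For example, let $\g=\slt$ and $\dim V=2$. The eigenvalues of $\check R_{VV}(u)$ are $1$ and $(u-q^2)/(1-q^2u)$. With $[x]=(q^x-q^{-x})/(q-q^{-1})$ we get
\[
\langle T_V(z)\rangle=[3]-\prod_{i=1}^3\frac{[k_i+3]}{[k_i+1]} .
\]

\begin{thm}\label{thm:triality}
For each permutation $\pi\in\mathfrak S_3$ there is a unique graded isomorphism
\[
\cC(k_1,k_2,k_3)\to\cC(k_{\pi(1)},k_{\pi(2)},k_{\pi(3)})
\]
which preserves the vacuum and intertwines $T_V(z)$ with $T_V(z)$ if $\pi$ is even, and with $T_{V^*}(z)$ if $\pi$ is odd.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, the vacuum generates $\cC$. Moreover, a polynomial $x$ in the modes annihilates the vacuum if and only if $\langle yx\rangle=0$ for all such polynomials $y$. It is therefore enough to compare correlation functions.

The right side of \eqref{corr} is invariant under cyclic permutations. The quantum trace is also invariant under transposition, which reverses the order of the three factors. The transpose of $\check R_W(u)$ is $\check R_{W^*}(u)$. Indeed, this holds for crossings by naturality. The transpose of $\check R_{VV}(u)$ is an intertwiner which is the identity on the top $U_q\g$-component, so it equals $\check R_{V^*V^*}(u)$. The factors of $W^*$ come in the opposite order, which is allowed in Proposition \ref{prop:prod}.
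\end{proof}

\section{Conformal Limit}\label{sec:lim}

In this section $k_1,k_2$ are generic complex numbers and $q=e^{-\hbar/2}$, so that $q^{k_i}\to1$. The standard $\C[[\hbar]]$-form of $\V$ reduces to the product of the classical vacuum modules. Let $J_i(z)=\sum_nJ_{i,n}z^{-n-1}$ be their currents, and let $\omega(z)$ be the Virasoro field of the coset.

\begin{thm}\label{thm:limit}
The induced form of $\cC$ reduces to $C(\g;k_1,k_2,k_3)$. For each fundamental $V$ there is a constant $\kappa_V\ne0$ such that
\[
T_V(z)=\langle T_V(z)\rangle+\hbar^2\kappa_V\,z^2\omega(z)+O(\hbar^3).
\]
\end{thm}
\begin{proof}
The reduction of $\cC$ lies in the coset, and it has the same character by Theorem \ref{thm:main}.

We use the degeneration of \cite{D}. As $\hbar\to0$, the matrix $\check R_{VV}(e^{\hbar x})$ tends to the Yangian R matrix. Up to a scalar, the latter is the flip times $1-\Omega/x+O(x^{-2})$. In our case $x=k_i+h^\vee$, so $\xi_W$ has a $\g$-invariant limit $\bar\xi$. We also have $A_X=1+\hbar zJ_1(z)+O(\hbar^2)$ and $B_Y=1+\hbar zJ_2(z)+O(\hbar^2)$. By invariance, the coefficient of $\hbar$ in $T_V(z)$ is a scalar. The coefficient of $\hbar^2$ has the form
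\[
\Phi_1\ot1+1\ot\Phi_2+\mu\, z^2\bigl(J_1(z),J_2(z)\bigr),\qquad \bar\xi(I_a\ot I_b)=\mu\,\delta_{ab},
\]
and it commutes with the diagonal $\gh$. The field $\omega(z)$ has the same form, with mixed term $(J_1,J_2)/(k_3+h^\vee)$. Put $\kappa_V=(k_3+h^\vee)\mu$ and subtract $\kappa_Vz^2\omega(z)$. What remains is $\Phi_1'\ot1+1\ot\Phi_2'$. The commutators of $\Phi_i'$ with $\gh$ are scalars. They vanish because $\gh$ is perfect, and so the $\Phi'_i$ are scalars.

It remains to show that $\mu\neq0$. Expand $\mu$ for large levels. In the diagram from the proof of Theorem \ref{thm:corr}, $I_a$ is inserted at the two caps with opposite signs, and $I_b$ is inserted at the two cups with opposite signs. If all three double points are flips, the four terms cancel. Now insert $\Omega$ at one double point. For $(\sa,\sbb)$ and $(\sbb,\scc)$, the result is a multiple of $\sum_c\tr_V(I_c[I_a,I_b]I_c)=0$. For $(\sa,\scc)$ it is, up to sign,
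\[
\sum_c\tr_V\bigl(I_a[I_c,[I_c,I_b]]\bigr)=2h^\vee\tr_V(I_aI_b).
\]
So the term of $\mu$ of order $1/k$ is a non-zero multiple of $1/(k_3+h^\vee)$.
\end{proof}

\appendix

\section{Free field limit}\label{app:A}

We keep the notation of Section \ref{sec:compl}.

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Fix a finite family of fundamental modules with their forms, which contains all those under consideration up to shifts and is stable under diagram automorphisms. For $V$ in this family, let $\sL^\pm_V(z)=1+\ep\,\ell^\pm_V(z)$ be the map $L^\pm$ for $V_z$ and $\V_k$, with the flip omitted. Here $k=k_1$ or $k_2$. The Yang--Baxter equation gives
\begin{align}\label{RLL}
\sL^-_{V'}(w)\,\cR^0(q^kz/w)\,\sL^+_V(z)=\sL^+_V(z)\,\cR^0(q^{-k}z/w)\,\sL^-_{V'}(w).
\end{align}
It also gives relations of the form $\cR^0\sL^\pm\sL^\pm=\sL^\pm\sL^\pm\cR^0$, with the same $\cR^0$ on both sides.

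Let $\Lambda_k$ be the $\cO$-span of the vectors obtained from $|0\rangle$ by applying entries of the non-constant coefficients of $\ell^+$. It is finitely generated in each degree. It is stable under $U_\hbar\g$, because each coefficient of $L^+$ is $U_\hbar\g$-linear. The constant terms of $\sL^\pm$ are R matrices of $U_\hbar\g$, so they equal $1+O(\hbar)$ on $\Lambda_k$. By \eqref{r} and \eqref{RLL}, the entries of $[\sL^-,\sL^+]$ are $\hbar$ times combinations of entries of $\sL^+\sL^-$. Induction on the degree now shows that $\Lambda_k$ is stable under $\ell^-$.

Modulo $\ep$, the entries of $\ell^+$ commute among themselves, as do those of $\ell^-$, and
\[
[\ell^-_{V'}(w),\ell^+_V(z)]=\Omega\sum_{m>0}(q^{-km}-q^{km})(z/w)^m .
\]
Recall that $q^k$ is a fixed element of $\Bbbk$. Thus $\bar\Lambda_k$ contains the Fock space of a $\g$-valued free field. By \eqref{dim}, it is equal to this Fock space, and $\Lambda_k$ spans $\V_k$. Since the Fock space is irreducible, the commutation relations force $\bar\ell^\pm_V$ to be the images in $V$ of the two halves of this field.

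Put $\Lambda=\Lambda_{k_1}\ot\Lambda_{k_2}$. The entries of $A_X$ and $B_Y$ are expressed through those of $\sL^\pm$ and their inverses, so they preserve $\Lambda$. Reading off the shifts in their definitions, we get (ii) with
\[
a_1(t)=\bar\ell^+_1(q^{k_1}t)+\bar\ell^-_1(t),\qquad a_2(t)=\bar\ell^+_2(t/c_2)+\bar\ell_2^-(q^{-k_2}t),
\]
where the index refers to the tensor factor. The operators $\ell^\pm$ of the module $\V$ reduce to $\bar\ell_1^-(q^{k_2}t)+\bar\ell_2^-(t)$ and $\bar\ell_1^+(t)+\bar\ell_2^+(q^{k_1}t)$. Their modes are proportional to $d_m$ and $d_{-m}$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
Since $A_X$ is $U$-linear, naturality gives
\[
A_X\sL^-=\sL^-\cR^0A_X,\qquad A_X\sL^+=\cR^0\sL^+A_X .
\]
Here $\cR^0$ acts between the auxiliary space of $\sL^\pm$ and $X_{c_1}\ot X^*$. There are similar relations for $B_Y$.

Let $x$ be an entry of a non-constant coefficient of $\ell^\pm$ in one of the two factors. Consider a product of entries of $\sL^\pm$ with one entry of $A_X\ot B_Y$. By the relations above and those in the previous proof, its commutator with $x$ is $\ep$ times a combination of such products. When the commutator falls on $A_X$, the leading term is the action of an element of the loop algebra on $X_{c_1}\ot X^*$. On symbols this is a vector field, whose value at the identity is $[\bar x,a_1]$. The same holds for $B_Y$.

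Modulo $\ep$, the matrices $\sL^\pm$, $A_X$, $B_Y$ are identities. Therefore, for $j\ge1$,
\[
[x_1,[x_2,\dots[x_j,\Phi]\dots]]\equiv\ep^j\,(\mathcal D\Psi)(1,1)\pmod{\ep^{j+1}} .
\]
Here $\mathcal D$ is a differential operator of order at most $j$ without constant term. Its principal part at the identity is the product of the derivatives in the directions $([\bar x_i,a_1],[\bar x_i,a_2])$. The operators $\bar x$ span the oscillators, so these directions span the pairs of loops without constant term.

Taking $j=n$, we see that $m$ exists and $m\le n$. Taking $j=m+1$, we see that $\bar\Phi'$ has order at most $m$. Taking $j=m$, we see that its part of order $m$ is $:\Psi_n:$ if $m=n$, and zero if $m<n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}\textup{(b)}]
Fix a fundamental $V$ and write $T=T_V$. By Proposition \ref{prop:prod}, the four terms of $[[T(z_1),T(z_2)],T(z_3)]$ can be written with the same $A_X\ot B_Y$. They differ only in the choice of crossings in $\Pi$. By \eqref{r}, reversing a crossing changes it by $\pm\hbar\,\Omega\,\delta(\,\cdot\,)+O(\hbar^2)$. Hence the double commutator is $\hbar^2$ times a series whose coefficients are operators of the kind considered in Lemma \ref{lem:symbol}. Its symbol is a sum over pairs of crossings, one between layers $1$ and $2$, the other between layer $3$ and layer $1$ or $2$. Each crossing of the pair contributes a sign, a delta function and an insertion of $\Omega$.

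Consider the square lattice $\{c_1^ic_2^jz\}$. View $g_1(t)$ as the transport from $t$ to $c_1t$, and $g_2(t)$ as the transport from $t/c_2$ to $t$. Then $P(z)$ in \eqref{P} is the holonomy around a unit square, which we label by $z$. The strands $\sa,\sbb,\scc$ sit at its corners $c_1z$, $c_1z/c_2$, $z/c_2$. The six crossings between the squares $z$ and $w$ are supported at the six distinct points $w/z=c_i^{\pm1}$. Each of them inserts $\Omega$ at a common corner. We call two squares adjacent when $w/z$ is one of these six values.

Put $x=z$, $y=c_1z/c_2$, $u=c_1z$, $v=z/c_2$. The squares $x$ and $y$ are not adjacent, while $u$ and $v$ are adjacent to both. Multiply the double commutator by a suitable Laurent polynomial in $z_2/z_1$, $z_3/z_1$, and take the constant term in $z_2,z_3$. In this way we isolate the single term of the symbol supported at $(z_1,z_2,z_3)=(x,u,y)$. We obtain a series with modes in $\A$ and with symbol
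\[
\Psi_u=\tr_V(N_x\,g'N_y\,g),\qquad N_x=\sum_aI_a\tr_V\bigl(I_aP(x)\bigr).
\]
Here $N_y$ is defined in the same way, and $P(x)$, $P(y)$ are based at the corners where $\Omega$ is inserted. The elements $g$ and $g'$ are the transports along the two parts of the boundary of $u$ between these corners. We define $\Psi_v$ similarly.

Write $F_w=F(w)$ for the linearized holonomy of the square $w$. Then $N_x=\iota F_x+\cdots$, where $\tr_V(I_aI_b)=\iota\delta_{ab}$. Put $g=e^{s}$ and $g'=e^{-s'}$, so that $s-s'=F_u+\cdots$. Up to terms of degree $4$,
\[
\Psi_u=\tr_V(N_xN_y)+\tr_V\Bigl([N_x,N_y]\,\frac{s+s'}2\Bigr)+\frac12\tr_V\bigl((N_xN_y+N_yN_x)F_u\bigr).
\]
Moving the base point of $N_x$ or $N_y$ conjugates it by the corresponding transport. So $\Psi_u-\Psi_v$ starts in degree $3$, with the term
\[
\iota^2\tr_V\bigl([F_x,F_y]\,\Xi\bigr)+\frac{\iota^2}2\tr_V\bigl((F_xF_y+F_yF_x)(F_u-F_v)\bigr).
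\]
Here $\Xi$ is the linearized transport along a closed chain. This chain consists of the mean of the two paths around $u$, minus the mean of the two paths around $v$, and lattice paths joining the base points. Each mean is a lattice path plus or minus half the boundary of the square. Therefore $\Xi=\sum_wn_wF_w$ with $n_u\in\frac12+\mathbb Z$, and in particular $n_u\ne0$.

The second summand involves only a symmetric tensor. In the first one, the coefficient of $F_{m_1}F_{m_2}F_{m_3}$ is the tensor $([\,\cdot\,,\cdot\,],\cdot\,)$ times a non-zero constant and the function
\[
\sum_wn_w\det\bigl(x^{-m_j},\,y^{-m_j},\,w^{-m_j}\bigr)_{j=1,2,3}.
\]
Distinct squares give distinct exponentials, so this function does not vanish for some distinct positive $m_j$. Lemma \ref{lem:symbol}, applied to the corresponding mode, gives the required operator.
\end{proof}

\section{Invariant operators}\label{app:B}

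The following statement is close in spirit to the description of tensor subalgebras in \cite{S}.

\begin{prop}\label{prop:inv}
Let $\A_0$ be a graded algebra of $G$-invariant operators on $\cH_F$, containing the identity and the modes of $:(F(z),F(z)):$. Assume that a homogeneous operator belongs to $\A_0$ whenever it agrees with an element of $\A_0$ on each finite-dimensional subspace. Let $\tau_i\in\g^{\ot n_i}$ be finitely many tensors, each occurring in a regular monomial of an element of $\A_0$ of order $n_i$. If their common stabilizer in $O(\g)$ is $G$, then $\A_0$ contains all homogeneous $G$-invariant operators.
\end{prop}
\begin{proof}
Decompose $\cH_F$ into blocks $\bigotimes_{m>0}S^{\nu_m}\g$ according to the numbers $\nu_m$ of factors $F_{-m}$. The zero mode of $:(F,F):$ acts on such a block by $2\sum\nu_m\gamma_m$, and these numbers are distinct. So $\A_0$ contains the projectors on the blocks. Consequently, together with an operator it contains each of its components which changes $(\nu_m)$ by a prescribed amount.

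In particular $\Omega(i,j)\in\A_0$ for $i+j\ne0$. A regular monomial of length $n$ in an operator of order $n$ is also such a component, so it belongs to $\A_0$.

Let $\cT_n\subset\g^{\ot n}$ be the space of tensors $\tau$ for which some regular monomial $\tau(m_1,\dots,m_n)$ lies in $\A_0$. Then all of them do, since the commutator with $\Omega(-m_j,m')$ replaces $m_j$ by a new index $m'$. The space $\cT=\bigoplus\cT_n$ contains $\Omega$ and the $\tau_i$, and it is closed under tensor products and permutations. It is also closed under contractions. Indeed, on a fixed finite-dimensional subspace and for large $i\neq j$, the product $\Omega(i,j)\,\tau(-i,-j,m_3,\dots,m_n)$ equals $\gamma_i\gamma_j$ times the monomial of the contracted tensor. By the first fundamental theorem for $O(\g)$, the space $\cT$ is stable under all $O(\g)$-equivariant maps between tensor powers.

The normalizer of $G$ in $O(\g)$ is $\pm\mathrm{Aut}\,\g$, in which $G$ has finite index. By Luna's theorem \cite{L}, this implies that the $O(\g)$-orbit of any $G$-fixed point of an affine $O(\g)$-variety is closed. So the orbit of $v=(\tau_i)\in\bigoplus\g^{\ot n_i}$ is a closed copy of $O(\g)/G$.

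Any $G$-invariant tensor $\tau$ defines an equivariant map on this orbit, sending $v$ to $\tau$. By reductivity, this map extends to an equivariant polynomial map on $\bigoplus\g^{\ot n_i}$. Hence $\tau$ is a sum of equivariant linear maps applied to tensor products of the $\tau_i$. Thus $\cT$ contains all $G$-invariant tensors.

Finally, products of the operators $\Omega(-m',m)$ and projectors realize each block as a direct summand of a block with all $\nu_m\le1$, whose indices may be chosen as large as we like. A $G$-linear map between two such blocks with disjoint sets of indices is given by a regular monomial. So $\A_0$ contains every $G$-linear map between two blocks, and the proposition follows.
\end{proof}

\end{document}
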